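\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\LL}{\mathscr{L}}
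\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\bar{m}}
\newcommand{\wb}{\bar{w}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\divv}{div}

\begin{document}

\title{Strong diffusion-approximation for a non-linear kinetic equation with perturbed velocity redistribution process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the diffusion limit of a kinetic equation in which the redistribution of velocities is biased by a fast stationary random field. The bias may depend non-linearly on the density. We prove that the density converges in law in $C([0,T];L^2)$ to the solution of a quasilinear stochastic equation with conservative noise. This answers the question of strong convergence raised by Caillerie and Vovelle in the linear case. The field need not be Markov, and the smallness hypothesis is replaced by the non-negativity of the redistribution kernel, which cannot be relaxed in general. In the linear case, under stronger mixing, the correlation functions converge at the optimal rate $\eps$.
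\end{abstract}

\tableofcontents

\section{Introduction}

The position $x$ runs over $\T^d=(\R/2\pi\mathbb{Z})^d$. The velocity $v$ runs over a Borel subset $V$ of the closed unit ball of $\R^d$, equipped with a probability measure $\nu$. We are interested in the limit $\eps\to0$ in the problem
\begin{equation}\label{eq:kin}
\partial_tf^\eps+\frac v\eps\cdot\nabla_xf^\eps=\frac1{\eps^2}(M\rho^\eps-f^\eps)+\frac1{\eps^2}A(\rho^\eps)\,v\cdot\nabla_x\mb_{t/\eps^2},\qquad f^\eps(0)=f^\eps_\ini .
\end{equation}
Here $(\mb_t)$ is a stationary random field and $\rho^\eps=R(f^\eps)$, with the notation
\[
R(f)=\int_Vf\,d\nu,\qquad J(f)=\int_Vvf\,d\nu,\qquad K(f)=\int_Vv\otimes v\,f\,d\nu .
\]
Throughout the paper, $M=M(v)$ and $\nu$ satisfy, for some $\alpha\in(0,1)$,
\begin{equation}\label{hypM}
\alpha\le M\le\alpha^{-1},\qquad R(M)=1,\qquad J(1)=J(M)=0,\qquad K(1)\text{ is positive definite},
\end{equation}
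and the response function $A$ satisfies
\begin{equation}\label{hypA}
A\in C^1(\R),\qquad A(0)=0,\qquad A'\text{ is bounded and Lipschitz continuous}.
\end{equation}
For $A(z)=z$, \eqref{eq:kin} is the run-and-tumble model of Caillerie and Vovelle \cite{CV}. A choice such as $A(z)=z/(1+|z|)$ describes a bias that saturates at high density.

Given a function $m$ of $x$, put
\[
\MM[m](z)=zM(v)+A(z)\,v\cdot\nabla_xm,\qquad \chi(m)=K(1)\nabla_xm .
\]
The right-hand side of \eqref{eq:kin} is then $\eps^{-2}(\MM[\mb_{t/\eps^2}](\rho^\eps)-f^\eps)$. Without the transport term, the solution relaxes to the random equilibrium $\MM[\wb_{t/\eps^2}](\rho)$, where
\[
\wb_t=\int_{-\infty}^te^{-(t-s)}\mb_s\,ds .
\]

\subsection{The driving random term}

Let $F=C^3(\T^d)$. Let $(\mb_t)_{t\in\R}$ be a stationary, ergodic, c\`adl\`ag process with values in $F$, and let $\F_t=\sigma(\mb_s;s\le t)$.

\begin{definition}[Admissible pilot process]\label{def:adm}
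The process $(\mb_t)$ is admissible if it has the following three properties.
\begin{enumerate}
\item There is a constant $b$ such that $\|\mb_t\|_F\le b$.
\item (Gordin's condition.) The limit
\begin{equation}\label{gordin}
Y_0=\lim_{L\to\infty}\E\Big[\int_0^L\mb_s\,ds\,\Big|\,\F_0\Big]
\end{equation}
exists in $L^2(\Omega;F)$.
\item (Monotonicity.) For all $t,x,v$ and all $z\in\R$,
\begin{equation}\label{mono}
M(v)+A'(z)\,v\cdot\nabla_x\mb_t(x)\ge0 .
\end{equation}
\end{enumerate}
\end{definition}

Condition \eqref{gordin} implies $\E\mb_0=0$. When $A(z)=z$, \eqref{mono} only says that new velocities are drawn from a probability density. Equality is allowed.

The variable $Y_0$ is a measurable function of $(\mb_s)_{s\le0}$. We let $Y_t$ be the same function of $(\mb_{t+s})_{s\le0}$. Then $(Y_t)$ is progressively measurable, $(\mb_t,\wb_t,Y_t)$ is stationary and ergodic, and
\begin{equation}\label{Ymart}
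Y_t+\int_0^t\mb_s\,ds=\lim_{L\to\infty}\E\Big[\int_0^L\mb_s\,ds\,\Big|\,\F_t\Big]\quad\text{is a martingale.}
\end{equation}

\subsection{Some examples}

The Markov processes of \cite{CV} are admissible for $A(z)=z$. Their coupling hypothesis gives ergodicity, and also $\|\E[\mb_t|\F_0]\|_F\le b\gamma_{\rm mix}(t)$ with $\gamma_{\rm mix}$ integrable. Hence \eqref{gordin} holds, with $Y_0$ bounded. Their smallness hypothesis, used there in the form $|v\cdot\nabla_x\mb_t|\le\alpha/4$, implies \eqref{mono}. Their hypothesis on the generator is not needed here.

Condition \eqref{gordin} also holds for every bounded centred process with a finite range of dependence, Markov or not. By the spectral gap, it holds for finite sums $\sum_j\arctan(X^j_t)m_j$, where $m_j\in F$ and the $X^j$ are independent stationary Ornstein--Uhlenbeck processes. This case is excluded in \cite[Section~1.2]{CV}. In these examples \eqref{mono} is a condition on the amplitude.

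\subsection{Main result}

Define
\begin{equation}\label{coeff}
K^*(x,z)=K(M)+A'(z)^2\,\E[\chi(Y_0)\otimes\chi(\wb_0)](x),\qquad \Psi=\E[\chi(Y_0)\divv\chi(\wb_0)].
\end{equation}
Let $S$ be the operator on $L^2(\T^d;\R^d)$ with kernel
\[
\mathtt C(x,y)=\tfrac12\,\E\big[\chi(Y_0)(x)\otimes\chi(\mb_0)(y)+\chi(\mb_0)(x)\otimes\chi(Y_0)(y)\big].
\]
It is non-negative by Proposition~\ref{prop:parab}. The limit equation is
\begin{equation}\label{eq:lim}
d\rho^0=\divv\big(K^*(x,\rho^0)\nabla_x\rho^0+(AA')(\rho^0)\Psi\big)dt+\sqrt2\,\divv\big(A(\rho^0)S^{1/2}dW\big),\qquad\rho^0(0)=\rho_\ini,
\end{equation}
where $W$ is a cylindrical Wiener process on $L^2(\T^d;\R^d)$. By a solution we mean an adapted process, on some stochastic basis carrying $W$, that has paths in $C([0,T];L^2)\cap L^2(0,T;H^1)$ and satisfies \eqref{eq:lim} in $H^{-1}$.

\begin{theorem}\label{th:main}
Let $(\mb_t)$ be admissible and let $T>0$. Let $(f^\eps_\ini)_{0<\eps\le1}$ be deterministic and bounded in $L^2(\T^d\times V)$, and assume that $R(f^\eps_\ini)\to\rho_\ini$ weakly in $L^2(\T^d)$. Set $\bar g^\eps_t=f^\eps_t-\MM[\wb_{t/\eps^2}](\rho^\eps_t)$.
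\begin{enumerate}
\item[(i)] The random variables
\[
\mathcal E^\eps=\sup_{t\le T}\|f^\eps_t\|^2_{L^2}+\frac1{\eps^2}\int_0^T\|\bar g^\eps_t\|^2_{L^2}\,dt
\]
are bounded in probability, uniformly in $\eps$. If $Y_0$ is bounded, there is a constant $C$ such that $\PP(\mathcal E^\eps>Ce^\lambda\|f^\eps_\ini\|^2_{L^2})\le e^{-\lambda^2/C}$ for all $\lambda\ge0$ and all $\eps$.
\item[(ii)] Equation \eqref{eq:lim} has a solution $\rho^0$, which is pathwise unique and unique in law. For all $\sigma>0$, $p\in[1,\infty)$ and $T_0\in(0,T)$, $\rho^\eps$ converges to $\rho^0$ in law on
\[
C([0,T];H^{-\sigma}(\T^d))\cap L^p(0,T;L^2(\T^d))\cap C([T_0,T];L^2(\T^d)).
\]
Moreover $\sup_{T_0\le t\le T}\|\bar g^\eps_t\|_{L^2}\to0$ in probability.
\item[(iii)] If $f^\eps_\ini$ converges strongly in $L^2(\T^d\times V)$, then $\rho^\eps\to\rho^0$ in law on $C([0,T];L^2(\T^d))$.
\end{enumerate}
\end{theorem}

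A rate of convergence requires more from the pilot process. Consider the following hypothesis: for every $r$, $(\mb_t)$ is bounded and c\`adl\`ag in $C^r(\T^d)$, and there is a non-increasing function $\gamma_r$ with $\int_0^\infty(1+s)\gamma_r(s)ds<\infty$ such that, for $0\le s\le t$, almost surely,
\begin{equation}\label{mix2}
\|\E[\mb_s|\F_0]\|_{C^r(\T^d)}+\big\|\E[\mb_t\otimes\mb_s|\F_0]-\E[\mb_t\otimes\mb_s]\big\|_{C^r(\T^{2d})}\le\gamma_r(s).
\end{equation}
It holds, for instance, for a centred irreducible Markov chain on a finite subset of $C^\infty(\T^d)$.

\begin{theorem}\label{th:rate}
Let $A(z)=z$, let $(\mb_t)$ be admissible and satisfy this hypothesis, and let $f^\eps_\ini=f_\ini\in L^2(\T^d\times V)$. For every $n\ge1$ and $\mathbf u\in C^\infty(\T^{nd})$ there is a constant $C$ such that
\[
\sup_{t\le T}\big|\E\dual{(\rho^\eps_t)^{\otimes n}}{\mathbf u}-\E\dual{(\rho^0_t)^{\otimes n}}{\mathbf u}\big|\le C\eps .
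\]
For every such pilot process, there are data for which the left-hand side is not $o(\eps)$.
\end{theorem}

The last statement shows two limits to any improvement of Theorem~\ref{th:main}. Let $(\mathtt s_t)$ be the stationary process on $\{-1,1\}$ that is resampled uniformly at rate $\lambda>0$.

\begin{theorem}\label{th:sharp}
Let $A(z)=z$ and $\mb_t(x)=\beta\,\mathtt s_t\sin x_1$.
\begin{enumerate}
\item[(a)] Let $\beta=\alpha/4$ and $f^\eps_\ini=M$. Then the essential suprema over $\Omega$ of $\int_0^T\|\rho^\eps_t\|_{L^2}^2dt$ and of $\eps^{-2}\int_0^T\|\bar g^\eps_t\|_{L^2}^2dt$ tend to $+\infty$ as $\eps\to0$.
\item[(b)] Let $d=1$, $\nu=\frac12(\delta_{-1}+\delta_1)$ and $M=1$, so that \eqref{mono} means $|\beta|\le1$. If $\beta^2>1+\lambda$, there is a datum $f_\ini\in L^2$, independent of $\eps$, for which $\sup_{t\le T}\|\rho^\eps_t\|_{L^2}$ is not bounded in probability.
\end{enumerate}
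\end{theorem}

Since $\lambda$ is arbitrary, (b) shows that the right-hand side of \eqref{mono} cannot be replaced by any negative constant.

\begin{remark}[Comparison with \cite{CV}]
The main theorem of \cite{CV} states the convergence in law on $C([0,T];H^{-\sigma})$. It concerns $A(z)=z$, a small Markov pilot process in $C^r$ with $r>2+d/2$, and non-negative data with $\rho_\ini\in C^{2+\delta}$. Remark~1.4 there leaves open the convergence in $L^2([0,T]\times\T^d)$, and names this as the obstacle to non-linear equations. Theorem~\ref{th:main} settles both points.

In the setting of \cite{CV}, $\chi(Y_0)=U_0\chi(\mb_0)$, where $U_\alpha$ is the resolvent. By \eqref{idY} below and the identity $U_0U_1=U_0-U_1$, the coefficients \eqref{coeff} are those of \cite{CV}. Our operator $S$ is the symmetric part of the one defined there, which is the part that enters the generator.
\end{remark}

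\begin{remark}[The almost sure estimate of \cite{CV}]
The main theorem of \cite{CV} also asserts an almost sure bound on $\eps^{-2}\int_0^T\|\bar g^\eps_t\|_{L^2}^2dt$ by a deterministic constant. The process in Theorem~\ref{th:sharp}(a) satisfies the hypotheses of \cite{CV}, so this assertion is not correct. The estimate of $\eps^{-1}B^\eps_t$ in the proof of \cite[Proposition~4.1]{CV} omits a multiple of $\eps^{-1}\int|\rho^\eps|^2\divv\chi(\wb_{t/\eps^2})dx$. This term is controlled only through its oscillations in time. Theorem~\ref{th:main}(i) is the corrected statement, and we use no result of \cite{CV}.
\end{remark}

\begin{remark}[Diffusion-approximation for kinetic equations]
The study of such limits goes back to \cite{DV12}. Strong convergence is known when the noise is a source term of order $\eps^{-1}$, so that the equilibria are deterministic \cite{DDV,RR}. It is obtained in \cite{RR} from an averaging lemma, which excludes discrete velocities. For noise of order $\eps^{-2}$ and random equilibria, the results we know of \cite{CV,DRV,DV21} give convergence of the density in negative Sobolev spaces, and its limit equation is linear. Equations with a non-linear conservative noise, like \eqref{eq:lim}, are studied for their own sake in \cite{FG}.
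\end{remark}

\begin{remark}[Origin of the tools]
Perturbed test functions are due to \cite{PSV}. Their construction by conditional expectations follows \cite{Gordin,Kushner}. The idea of measuring the entropy relative to the random equilibrium comes from \cite{CV}. Monotone equilibria and the associated kinetic entropies are classical for deterministic BGK models \cite{Bouchut,Natalini}. Our uniqueness proof is an $L^1$ argument of the kind used in \cite{HZ}.
\end{remark}

\begin{remark}[What is not proved]
We obtain no rate for non-linear $A$, and no rate in a strong norm. We do not claim that \eqref{mono} is necessary for each individual triple $(V,\nu,M)$.
\end{remark}

The paper is arranged as follows. Section~\ref{sec:ent} contains a balance law for a family of kinetic entropies. In Section~\ref{sec:ptf} these entropies are used to build correctors and to find the limit generator. Tightness is proved in Section~\ref{sec:tight}, and the proof of Theorem~\ref{th:main} is completed in Section~\ref{sec:lim}. Theorems~\ref{th:rate} and~\ref{th:sharp} are proved in Sections~\ref{sec:rate} and~\ref{sec:sharp}.

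\section{Kinetic entropies}\label{sec:ent}

\subsection{Notations}

We write $\|\cdot\|$ for $L^2$ norms and $\dual\cdot\cdot$ for the duality on the torus. For a process $a_\tau$ indexed by the fast time $\tau$, we put $a^\eps_t=a_{t/\eps^2}$. We often drop the index $\eps$ from $f^\eps$, $\rho^\eps$ and quantities built from them. Constants $C$ are deterministic and independent of $\eps$. In Sections~\ref{sec:bal} and~\ref{sec:relent} they are also independent of the initial datum. For $\xi\in C^\infty(\T^d)$ we set $\chi_\xi(m)=\chi(m)\cdot\nabla_x\xi$.

\subsection{Resolution of the kinetic equation}

Let $\mathsf T_sf(x,v)=f(x-sv,v)$. We solve \eqref{eq:kin} in the form
\begin{equation}\label{duhamel}
f_{\eps^2\tau}=e^{-\tau}\mathsf T_{\eps\tau}f^\eps_\ini+\int_0^\tau e^{-(\tau-s)}\mathsf T_{\eps(\tau-s)}\MM[\mb_s](\rho_{\eps^2s})\,ds .
\end{equation}
The map $f\mapsto\MM[\mb_s](R(f))$ is Lipschitz continuous on $L^2$, uniformly in $s$ and $\omega$. Picard iteration therefore gives a unique adapted solution in $C(\R_+;L^2)$, with
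\begin{equation}\label{crude}
\|f_t\|\le e^{Ct/\eps^2}\|f^\eps_\ini\| .
\end{equation}
This solution is absolutely continuous along almost every characteristic.

By \eqref{mono}, $\MM[\mb_s](z)$ has the sign of $z$, so that $\int_V|\MM[\mb_s](z)|d\nu=|z|$. Hence non-negativity is preserved and, by Gr\"onwall's lemma,
\begin{equation}\label{L1}
\|f_t\|_{L^1}\le\|f^\eps_\ini\|_{L^1}.
\end{equation}
Taking moments in \eqref{eq:kin}, we find that $X_t=\dual{\rho_t}\xi+\eps\dual{J(f_t)}{\nabla_x\xi}$ satisfies
\begin{equation}\label{Xdot}
\dot X_t=\dual{K(f_t)}{\nabla_x^2\xi}+\eps^{-1}\dual{A(\rho_t)}{\chi_\xi(\mb^\eps_t)} .
\end{equation}

\begin{lemma}[Initial layer]\label{lem:layer}
Assume that $f^\eps_\ini\to f_\ini$ in $L^2$. Put $w^0_\tau=\int_0^\tau e^{-(\tau-s)}\mb_sds$ and
\[
f^0_\tau=\MM[w^0_\tau](\rho_\ini)+e^{-\tau}(f_\ini-M\rho_\ini).
\]
Then $\|f^\eps_{\eps^2\tau}-f^0_\tau\|\to0$, uniformly in $\omega$ and locally uniformly in $\tau\geq0$.
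\end{lemma}

\begin{proof}
We have $R(f^0_\tau)=\rho_\ini$, and $f^0$ solves \eqref{duhamel} with the translations removed. The set $\{\MM[m](\rho_\ini);\|m\|_F\le b\}$ is relatively compact in $L^2$, so $\mathsf T_s\to\mathrm{Id}$ uniformly on it as $s\to0$. Subtract the two integral equations and apply Gr\"onwall's lemma.
\end{proof}

\subsection{Balance of entropy}\label{sec:bal}

The equilibrium may degenerate, because equality is allowed in \eqref{mono}. We therefore damp it slightly. Let $\kappa\geq 1$ be a constant, fixed in Proposition~\ref{prop:bal}, and assume $\kappa\eps^2\le1/2$. Set
\[
\theta=1-\kappa\eps^2,\qquad w_\tau=\theta w^0_\tau=\theta(\wb_\tau-e^{-\tau}\wb_0).
\]
In this section we abbreviate
\[
\MM=\MM[w^\eps_t],\qquad\check\MM=\MM[\theta\mb^\eps_t],\qquad\mu(z)=\partial_z\MM(z),\qquad\mu_*=\inf_z\mu(z).
\]
The function $\check\MM$ is non-decreasing. With $\tau=t/\eps^2$,
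\[
\mu(z)=\theta\int_0^\tau e^{-(\tau-s)}\big(M+A'(z)v\cdot\nabla_x\mb_s\big)ds+(1-\theta+\theta e^{-\tau})M .
\]
It follows that
\begin{equation}\label{mulow}
\alpha\max(\kappa\eps^2,e^{-t/\eps^2})\le\mu_*\le\mu(z)\le C .
\end{equation}

We also have, with a constant independent of $\kappa$,
\begin{equation}\label{glaeser}
|\nabla^2_xw^\eps_t:v\otimes v|\le C\sqrt{\mu_*}.
\end{equation}
Indeed, a non-negative function $u\in C^2(\T^d)$ satisfies Glaeser's inequality $|\nabla u|^2\le2\|\nabla^2u\|_\infty u$. Applied to $x\mapsto\mu(z)$, it gives $|A'(z)||\nabla_x^2w^\eps_t\,v|\le C\sqrt{\mu(z)}$. If $\mu(z)\le\alpha/2$, then $|A'(z)||v\cdot\nabla_xw^\eps_t|\ge\alpha/2$, so $|A'(z)|\ge1/C$. If $\mu(z)>\alpha/2$, we simply use $\|w^\eps_t\|_F\le b$. In both cases $|\nabla^2_xw^\eps_t\,v|\le C\sqrt{\mu(z)}$, and we take the infimum over $z$.

By \eqref{mulow} we can define $h(t,x,v)$ by $f=\MM(h)$. Let $g=f-\MM(\rho)$, so that $R(g)=0$ and
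\begin{equation}\label{ggbar}
|\bar g-g|\le C(\eps^2+e^{-t/\eps^2})|\rho| .
\end{equation}
We call \emph{entropy} a function $\Phi\in C^1(\R)$ with $\Phi(0)=0$ and $\Phi'$ Lipschitz continuous. To $\Phi$ we associate
\[
H_\Phi=\int_0^h\Phi'(z)\mu(z)dz,\qquad\eta_\Phi=R(H_\Phi),\qquad q_\Phi=J(H_\Phi),\qquad B_\Phi(z)=\int_0^z\Phi''A .
\]
Since $R(\mu(z))=1$ and $R(g)=0$, we have $\eta_\Phi=\Phi(\rho)+\int_V\int_\rho^h(\Phi'(z)-\Phi'(\rho))\mu(z)\,dz\,d\nu$. Writing $\eta$ for $\eta_{z^2}$, we obtain
\begin{equation}\label{eta}
\eta=\rho^2+\tilde\eta,\qquad\tilde\eta:=\int_V\int_\rho^h2(z-\rho)\mu(z)\,dz\,d\nu,\qquad|\eta_\Phi-\Phi(\rho)|\le\tfrac12\|\Phi''\|_\infty\tilde\eta .
\end{equation}
The bounds $\mu_*|z-\rho|\le|\MM(z)-\MM(\rho)|\le C|z-\rho|$ give
\begin{equation}\label{etatilde}
\int_V\mu_*(h-\rho)^2d\nu\le\tilde\eta,\qquad\frac1C\int_Vg^2d\nu\le\tilde\eta\le\int_V\frac{g^2}{\mu_*}d\nu .
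\end{equation}
Finally, let
\[
D_\Phi=\int_V\int_\rho^h\Phi''(z)\big[\MM(h)-\MM(z)+\check\MM(z)-\check\MM(\rho)\big]dz\,d\nu,\qquad D=D_{z^2}.
\]
Both differences in the bracket have the sign of $h-\rho$. By integration by parts, the first one contributes exactly $\tilde\eta$ to $D$. Therefore
\begin{equation}\label{Dcomp}
D\ge\tilde\eta,\qquad|D_\Phi|\le\tfrac12\|\Phi''\|_\infty D .
\end{equation}

\begin{proposition}[Balance of entropy]\label{prop:bal}
One can fix $\kappa$ so that, for every entropy $\Phi$,
\begin{equation}\label{balance}
\partial_t\eta_\Phi+\frac1\eps\divv q_\Phi+\frac1{\eps^2}D_\Phi=-\frac1\eps B_\Phi(\rho)\divv\chi(w^\eps_t)+r_\Phi
\end{equation}
in the sense of distributions, with
\begin{equation}\label{rPhi}
|r_\Phi|\le\|\Phi''\|_\infty\Big(\frac{\tilde\eta}{4\eps^2}+C\rho^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $p=v\cdot\nabla_xw^\eps_t$, $\check p=\theta v\cdot\nabla_x\mb^\eps_t$ and $\mathcal T=\partial_t+\eps^{-1}v\cdot\nabla_x$. Then
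\begin{align*}
\mathcal Tf&=\eps^{-2}\big[\MM(\rho)-\MM(h)+A(\rho)(\check p-p)\big]+\kappa A(\rho)\,v\cdot\nabla_x\mb^\eps_t,\\
\mathcal Tp&=\eps^{-2}(\check p-p)+\eps^{-1}\nabla^2_xw^\eps_t:v\otimes v .
\end{align*}
For fixed $v$, $H_\Phi$ is a $C^1$ function of $(f,p)$. From $f=Mh+A(h)p$ we get $\partial_fH_\Phi=\Phi'(h)$ and
\[
\partial_pH_\Phi=-\Phi'(h)A(h)+\int_0^h\Phi'A'=-B_\Phi(h).
\]
The chain rule along characteristics gives $\mathcal TH_\Phi=\Phi'(h)\mathcal Tf-B_\Phi(h)\mathcal Tp$. All terms are integrable at fixed $\eps$, by \eqref{crude} and \eqref{mulow}. Since $R(\mathcal Tf)=0$ and $R(\mathcal Tp)=\eps^{-1}\divv\chi(w^\eps_t)$,
\[
\partial_t\eta_\Phi+\frac1\eps\divv q_\Phi=\int_V\int_\rho^h\Phi''(z)\big[\mathcal Tf-A(z)\mathcal Tp\big]dz\,d\nu-\frac1\eps B_\Phi(\rho)\divv\chi(w^\eps_t).
\]
The terms of order $\eps^{-2}$ add up to $-\eps^{-2}D_\Phi$, because
\[
\MM(h)-\MM(\rho)+(A(z)-A(\rho))(\check p-p)=\MM(h)-\MM(z)+\check\MM(z)-\check\MM(\rho).
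\]
The remaining terms are
\[
r_\Phi=\int_V\int_\rho^h\Phi''(z)\big[\kappa A(\rho)\,v\cdot\nabla_x\mb^\eps_t-\eps^{-1}A(z)\nabla_x^2w^\eps_t:v\otimes v\big]dz\,d\nu .
\]
Let $u=\eps^{-1}\sqrt{\mu_*}\,|h-\rho|$. Then $\int_Vu^2d\nu\le\eps^{-2}\tilde\eta$ by \eqref{etatilde}, and $|h-\rho|\le(\kappa\alpha)^{-1/2}u$ by \eqref{mulow}. We use \eqref{glaeser} and $|A(z)|\le C(|\rho|+|h-\rho|)$ to obtain
\[
|r_\Phi|\le C_1\|\Phi''\|_\infty\int_V\Big[\kappa^{-1/2}u^2+(1+\kappa^{1/2})|\rho|u\Big]d\nu,
\]
with $C_1$ independent of $\kappa$. Fix $\kappa$ with $C_1\kappa^{-1/2}\le1/8$. Young's inequality gives \eqref{rPhi}.
\end{proof}

From now on we write
\[
\HH_t=\int_{\T^d}\eta\,dx,\qquad\DD_t=\int_{\T^d}D\,dx,\qquad\KK^\eps=1+\sup_{t\le T+1}\HH_t+\frac1{\eps^2}\int_0^{T+1}\DD_t\,dt .
\]
We have $\HH_0=\iint|f^\eps_\ini|^2M^{-1}dx\,d\nu$. By \eqref{ggbar}--\eqref{Dcomp},
\begin{equation}\label{EK}
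\sup_{t\le T+1}\|f_t\|^2+\frac1{\eps^2}\int_0^{T+1}\|\bar g_t\|^2dt\le C(\KK^\eps-1).
\end{equation}

\section{The perturbed test-function method}\label{sec:ptf}

\subsection{Correctors}

The following integration by parts takes the place of the Poisson equation.

\begin{lemma}\label{lem:ibp}
Let $E$ be a separable Banach space. Let $(a_\tau)$, $(y_\tau)$ be progressively measurable $E$-valued processes, bounded in $L^1(\Omega;E)$, such that $y_\tau+\int_0^\tau a$ is a martingale. Let $\phi_t=\phi_0+\int_0^t\dot\phi_r\,dr$ be a process of linear forms on $E$. Assume that $\phi$ and $\dot\phi$ are progressively measurable for $(\F_{t/\eps^2})$, and bounded on bounded time intervals by deterministic constants, which may depend on $\eps$. Then, for $s\le t$,
\begin{equation}\label{ibp}
\frac1\eps\int_s^t\phi_r(a^\eps_r)\,dr=\eps\phi_s(y^\eps_s)-\eps\phi_t(y^\eps_t)+\eps\int_s^t\dot\phi_r(y^\eps_r)\,dr+\Delta_{s,t},
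\end{equation}
where, with $\mathsf N_t=\eps y^\eps_t+\eps^{-1}\int_0^ta^\eps_r\,dr$,
\begin{equation}\label{Delta}
\Delta_{s,t}=\phi_s(\mathsf N_t-\mathsf N_s)+\int_s^t\dot\phi_r(\mathsf N_t-\mathsf N_r)\,dr,\qquad\E[\Delta_{s,t}|\F_{s/\eps^2}]=0 .
\end{equation}
\end{lemma}

\begin{proof}
Insert the definition of $\mathsf N$ in $\Delta_{s,t}$ and use Fubini's theorem. This gives \eqref{ibp}. Each of the two terms of $\Delta_{s,t}$ is conditionally centred, since $\mathsf N$ is a martingale.
\end{proof}

By \eqref{Ymart}, the lemma applies to $(a,y)=(\mb,Y)$. It also applies to $(a,y)=(w,w+\theta Y)$, because $w_\tau+\int_0^\tau w=\theta\int_0^\tau\mb$.

We work on the blocks $I_n=[t_n,t_{n+1}]$, where $t_n=n\eps^2$. Let
\[
U_n=1+\|Y_n\|_F+\|Y_{n+1}\|_F+\operatorname*{ess\,sup}_{n\le\tau\le n+1}\|Y_\tau\|_F,\qquad\UU^\eps=\eps\max_{t_n\le T+1}U_n .
\]
The $U_n$ are identically distributed. For $\tau\in[0,1]$ we have $\|Y_\tau\|_F\le b+\E[\|Y_1\|_F|\F_\tau]$, so $\E U_0^2<\infty$ by Doob's inequality. Thus $\PP(\UU^\eps>\delta)\le C\eps^{-2}\PP(U_0>\delta/\eps)\to0$ for each $\delta>0$, that is,
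\begin{equation}\label{Usmall}
\UU^\eps\to0\quad\text{in probability.}
\end{equation}
For both pairs $(a,y)$ above,
\begin{equation}\label{Ninc}
\|\mathsf N_{t_{n+1}}-\mathsf N_r\|_F\le C\eps U_n\quad\text{for }r=t_n\text{ and for a.e. }r\in I_n .
\end{equation}

\begin{lemma}\label{lem:mart}
Let $\Delta^\eps_n$ be $\F_{n+1}$-measurable, with $\E[\Delta^\eps_n|\F_n]=0$ and $|\Delta^\eps_n|\le C\eps U_n$. Then the piecewise affine interpolations of $t_n\mapsto\sum_{k<n}\Delta^\eps_k$ are tight in $C([0,T+1])$.
\end{lemma}

\begin{proof}
Let $\Delta'_n=\Delta^\eps_n\mathbf 1_{U_n\le N}-\E[\Delta^\eps_n\mathbf 1_{U_n\le N}|\F_n]$, which is bounded by $CN\eps$. By Burkholder's inequality, the increments of the corresponding interpolation have fourth moments at most $CN^4|t-s|^2$. This interpolation is therefore tight, by Kolmogorov's criterion. By Doob's inequality, the uniform distance between the two interpolations has second moment at most $C\E[U_0^2\mathbf 1_{U_0>N}]$. This tends to $0$ as $N\to\infty$, uniformly in $\eps$.
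\end{proof}

No second corrector will be needed for Theorem~\ref{th:main}. We use the next lemma instead.

\begin{lemma}\label{lem:erg}
Let $(\Xi_\tau)$ be a measurable, stationary, ergodic and square integrable process in a separable Hilbert space $E$. Let $(\Theta^\eps)$ be tight in $L^2(0,T;E)$. Then, for each $t\le T$, $\int_0^t(\Theta^\eps_s,\Xi^\eps_s-\E\Xi_0)_E\,ds\to0$ in probability.
\end{lemma}

\begin{proof}
Apply the ergodic theorem to $\Xi$ and to $\|\Xi\|_E^2$. Almost surely, $\Xi^\eps-\E\Xi_0$ is bounded in $L^2(0,T;E)$ for small $\eps$ and tends weakly to $0$. The convergence is then uniform on compact sets of test functions.
\end{proof}

\subsection{Limit generator}

Let $\xi\in C^\infty(\T^d)$, $\psi\in C^3(\R)$ and $\varphi(\rho)=\psi(\dual\rho\xi)$. Put $\Gamma(z)=\int_0^z(A')^2$, so that $B_A=AA'-\Gamma$. With $\psi'$ and $\psi''$ evaluated at $\dual\rho\xi$, define
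\begin{align*}
\GG_\tau\varphi(\rho)={}&\psi''\,\dual{A(\rho)}{\chi_\xi(\mb_\tau)}\dual{A(\rho)}{\chi_\xi(Y_\tau)}+\psi'\,\dual{K(\MM[\wb_\tau](\rho))}{\nabla_x^2\xi}\\
&+\psi'\,\big\langle\Gamma(\rho),\divv\big(\chi_\xi(Y_\tau)\chi(\wb_\tau)\big)\big\rangle-\psi'\,\big\langle(AA')(\rho),\chi_\xi(Y_\tau)\divv\chi(\wb_\tau)\big\rangle ,
\end{align*}
and $\LL\varphi(\rho)=\E\,\GG_0\varphi(\rho)$. For $\rho\in H^1(\T^d)$, an integration by parts gives
\begin{equation}\label{gen}
\LL\varphi(\rho)=\psi''\,\dual{S(A(\rho)\nabla_x\xi)}{A(\rho)\nabla_x\xi}-\psi'\,\dual{K^*(\cdot,\rho)\nabla_x\rho+(AA')(\rho)\Psi}{\nabla_x\xi}.
\end{equation}
This is the generator of \eqref{eq:lim}.

The natural corrector would involve $A(\rho)$, whose time derivative we cannot control. We use $\eta_A$ in its place, since it satisfies \eqref{balance}.

\begin{proposition}\label{prop:ptf}
There are variables $\Delta^\eps_n$ as in Lemma~\ref{lem:mart} such that, for all $t\le T$,
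\begin{equation}\label{ptf}
\Big|\varphi(\rho_t)-\varphi(\rho_0)-\int_0^t\GG_{s/\eps^2}\varphi(\rho_s)\,ds-\sum_{t_{n+1}\le t}\Delta^\eps_n\Big|\le C\,\UU^\eps\KK^\eps .
\end{equation}
Moreover $|\GG_{s/\eps^2}\varphi(\rho_s)|\le C(1+\|Y^\eps_s\|_F)$.
\end{proposition}

\begin{proof}
The last bound follows from \eqref{L1}. So do the bounds
\[
|X_t|+\eps|\dot X_t|+\|\eta_A\|_{L^1}+\|q_A\|_{L^1}+\|B_A(\rho)\|_{L^1}\le C,
\]
because $|H_A|\le C|f|$. For $m\in F$, let $\phi_t(m)=\psi'(X_t)\dual{\eta_A(t)}{\chi_\xi(m)}$. By \eqref{Xdot} and \eqref{eta},
\begin{equation}\label{psiX}
\frac d{dt}\psi(X_t)=\psi'(X_t)\dual{K(f_t)}{\nabla_x^2\xi}+\frac1\eps\phi_t(\mb^\eps_t)+O(\eps^{-1}\DD_t).
\end{equation}
By \eqref{balance}, $\dot\phi=\dot\phi^1+\dot\phi^2$, where
\begin{align*}
\eps\dot\phi^1_t(m)&=\psi''(X_t)\,\eps\dot X_t\dual{\eta_A}{\chi_\xi(m)}+\psi'(X_t)\big[\dual{q_A}{\nabla_x\chi_\xi(m)}-\dual{B_A(\rho)\divv\chi(w^\eps_t)}{\chi_\xi(m)}\big],\\
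\dot\phi^2_t(m)&=\psi'(X_t)\dual{r_A-\eps^{-2}D_A}{\chi_\xi(m)} .
\end{align*}
In the norm of $F^*$, we have $\|\phi_t\|+\eps\|\dot\phi^1_t\|\le C$ and $\int_0^T\|\dot\phi^2_t\|dt\le C\KK^\eps$.

Apply Lemma~\ref{lem:ibp} on each $I_n$ with $(a,y)=(\mb,Y)$. Let $\Delta^\eps_n$ be the expression \eqref{Delta} with $\dot\phi^1$ in place of $\dot\phi$. It is conditionally centred, and it is bounded by $C\eps U_n$ by \eqref{Ninc}. The terms containing $\dot\phi^2$ add up to $O(\UU^\eps\KK^\eps)$. The same holds for the boundary terms, for the error in \eqref{psiX} and for the last incomplete block. Hence
\[
\psi(X_t)-\psi(X_0)=\int_0^t\big[\psi'(X_s)\dual{K(f_s)}{\nabla_x^2\xi}+\eps\dot\phi^1_s(Y^\eps_s)\big]ds+\sum_{t_{n+1}\le t}\Delta^\eps_n+O(\UU^\eps\KK^\eps).
\]

Since $|H_A-\int_0^\rho A'\mu|\le C|g|$ and $\int_0^\rho A'\mu=A(\rho)M+\Gamma(\rho)\,v\cdot\nabla_xw^\eps_t$, we have
\[
|\eta_A-A(\rho)|+|q_A-\Gamma(\rho)\chi(w^\eps_t)|\le C\int_V|g|\,d\nu .
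\]
Furthermore,
\[
X_s=\dual{\rho_s}\xi+O(\eps),\qquad\eps\dot X_s=\dual{A(\rho_s)}{\chi_\xi(\mb^\eps_s)}+O(\eps),\qquad\|w^\eps_s-\wb^\eps_s\|_F\le C(\eps^2+e^{-s/\eps^2}).
\]
The integrand above therefore differs from $\GG_{s/\eps^2}\varphi(\rho_s)$ by at most
\[
C(1+\|Y^\eps_s\|_F)\big(\DD_s^{1/2}+\eps+e^{-s/\eps^2}\big).
\]
The factor $1+\|Y^\eps_s\|_F$ is at most $\UU^\eps/\eps$ for a.e.\ $s$, and the last factor has integral at most $C\eps\KK^\eps$. This proves \eqref{ptf}.
\end{proof}

\subsection{Analysis of the limit generator}

Let $\ell_\tau=\inf_{x,v,z}\partial_z\MM[\wb_\tau](z)$. This is a stationary ergodic process, and
\begin{equation}\label{ell}
\ell_{\tau+s}\ge e^{-s}\ell_\tau\quad(s\ge0),\qquad\ell_0>0\quad\text{almost surely.}
\end{equation}
The first property follows from \eqref{mono} and $\partial_\tau\wb=\mb-\wb$. For the second, \eqref{mono} gives, for every $L>0$,
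\[
\ell_0\ge e^{-L}\inf_{x,v,z}\int_{-L}^0\big(M+A'(z)v\cdot\nabla_x\mb_s\big)ds\ge Le^{-L}\Big(\alpha-C\Big\|\frac1L\int_{-L}^0\mb_s\,ds\Big\|_F\Big).
\]
The last norm tends to $0$ almost surely, by the ergodic theorem in $F$.

\begin{proposition}\label{prop:parab}
The operator $S$ is symmetric and non-negative. There are vector fields $\sigma_k\in C^2(\T^d;\R^d)$ and a constant $\lambda_0>0$ such that
\begin{gather}
2\mathtt C(x,y)=\sum_k\sigma_k(x)\otimes\sigma_k(y),\qquad\sum_k\big(|\sigma_k|^2+|\divv\sigma_k|^2\big)\le C,\label{mercer}\\
K^*(x,z)\zeta\cdot\zeta-\frac12A'(z)^2\sum_k(\sigma_k(x)\cdot\zeta)^2\ge\lambda_0|\zeta|^2\qquad(x\in\T^d,\ z\in\R,\ \zeta\in\R^d).\label{parab}
\end{gather}
\end{proposition}

\begin{proof}
Symmetry is clear. For $u\in L^2(\T^d;\R^d)$, let $c(t)=\E[\dual{\chi(\mb_t)}u\dual{\chi(\mb_0)}u]$. By \eqref{gordin}, $\int_0^Lc\to\dual{Su}u$. The same is then true of the Ces\`aro means
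\[
\int_0^L(1-t/L)c(t)dt=\frac1{2L}\E\Big|\int_0^L\dual{\chi(\mb_t)}udt\Big|^2\ge0 .
\]
Mercer's theorem gives the expansion in \eqref{mercer}. The $\sigma_k$ are eigenfunctions of $S$, hence of class $C^2$. The kernel $2\mathtt C-\sum_{k\le n}\sigma_k\otimes\sigma_k$ is non-negative, so $\sum_{k\le n}|\divv\sigma_k(x)|^2\le2(\divv_x\divv_y\mathtt C)(x,x)\le C$.

The expectations of $Y_\tau\otimes\wb_\tau$ and $\wb_\tau\otimes\wb_\tau$ do not depend on $\tau$. By \eqref{Ymart} and $\partial_\tau\wb=\mb-\wb$, this means that
\begin{equation}\label{idY}
\E[Y_0\otimes\wb_0]=\E[Y_0\otimes\mb_0]-\E[\mb_0\otimes\wb_0],\qquad2\,\E[\wb_0\otimes\wb_0]=\E[\mb_0\otimes\wb_0+\wb_0\otimes\mb_0].
\end{equation}
The left-hand side of \eqref{parab} is therefore $K(M)\zeta\cdot\zeta-A'(z)^2\,\E|\chi(\wb_0)\cdot\zeta|^2$. Since $\E\wb_0=0$, this is the expected variance of $v\cdot\zeta$ under the random probability measure $\partial_z\MM[\wb_0](z)\,d\nu$. That measure dominates $\ell_0\nu$, so the variance is at least $\ell_0K(1)\zeta\cdot\zeta$. We conclude by \eqref{ell} and \eqref{hypM}.
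\end{proof}

The noise in \eqref{eq:lim} can now be written $\sum_k\divv(A(\rho^0)\sigma_k)dW_k$, with independent Brownian motions $W_k$.

\section{Tightness}\label{sec:tight}

\subsection{Relative entropy estimate}\label{sec:relent}

\begin{proposition}\label{prop:relent}
There are $c>0$ and processes $L^\eps$, tight in $C([0,T+1])$, such that on the event $\{\UU^\eps\le c\}$
\begin{gather}
\HH_t\le\HH_s\exp(C\,\UU^\eps+L^\eps_t-L^\eps_s),\qquad0\le s\le t\le T+1,\label{almostmono}\\
\KK^\eps-1\le C\HH_0\exp\Big(\max_{[0,T+1]}L^\eps\Big).\label{Kbound}
\end{gather}
If $Y_0$ is bounded, then $\PP(\max L^\eps>C+\lambda)\le e^{-\lambda^2/C}$ for all $\lambda\ge0$.
\end{proposition}

\begin{proof}
We may assume that $\eps$ is small. The function $G(z)=B_{z^2}(z)=2\int_0^zA$ is itself an entropy. Since $|G'(z)|\le C|z|$, we have $|\eta_G|+|q_G|\le C\eta$, and also $|B_G(\rho)|\le C\rho^2$. Let $\phi_t(m)=-\dual{\eta_G(t)}{\divv\chi(m)}$ for $m\in F$. Proposition~\ref{prop:bal} with $\Phi=G$ gives, in the norm of $F^*$,
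\begin{equation}\label{phiG}
\|\phi_t\|\le C\HH_t,\qquad\eps\|\dot\phi_t\|\le C(\HH_t+\eps^{-1}\DD_t).
\end{equation}
Next, integrate \eqref{balance} over $\T^d$ with $\Phi=z^2$. By \eqref{rPhi}, the remainder absorbs at most half of the dissipation. Replacing $G(\rho)$ by $\eta_G$ costs $C\eps^{-1}\DD_t$, by \eqref{eta}. Therefore
\begin{equation}\label{Hdot}
\dot\HH_t+\frac1{3\eps^2}\DD_t\le\frac1\eps\phi_t(w^\eps_t)+C\HH_t .
\end{equation}
The right-hand side is at most $C\eps^{-1}\HH_t$, which gives the short-time bound
\begin{equation}\label{short}
\HH_t+\frac1{3\eps^2}\int_s^t\DD_r\,dr\le e^{C\eps}\HH_s,\qquad s\le t\le s+\eps^2 .
\end{equation}

We apply Lemma~\ref{lem:ibp} with $(a,y)=(w,w+\theta Y)$. Let $Z_n=\HH_{t_n}+\eps\phi_{t_n}(y_n)$ and $\Delta_n=\Delta_{t_n,t_{n+1}}$. By \eqref{Ninc}, \eqref{phiG} and \eqref{short},
\[
|Z_n-\HH_{t_n}|+|\Delta_n|\le C\eps U_n\HH_{t_n},\qquad|Z_{n+1}-\HH_{t_{n+1}}|\le C\eps U_n\HH_{t_{n+1}}.
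\]
Integration of \eqref{Hdot} over $I_n$ gives
\[
Z_{n+1}+\frac1{3\eps^2}\int_{I_n}\DD\le Z_n+CU_n\int_{I_n}(\HH+\eps^{-1}\DD)+\Delta_n .
\]
Put $\Delta^*_n=\Delta_n/Z_n$ on the $\F_n$-measurable event $\{Z_n\ge\HH_{t_n}/2>0\}$, and $\Delta_n^*=0$ elsewhere. These variables satisfy the hypotheses of Lemma~\ref{lem:mart}. If $c$ is small, then on $\{\UU^\eps\le c\}$ and for $t_n\le T+1$, both $Z_n$ and $Z_{n+1}$ are within a factor $2$ of the corresponding values of $\HH$, and
\begin{equation}\label{recur}
Z_{n+1}+\frac1{4\eps^2}\int_{I_n}\DD\le Z_n\big(1+C\eps^2U_n+\Delta^*_n\big)\le Z_n\exp\big(L^\eps_{t_{n+1}}-L^\eps_{t_n}\big).
\end{equation}
Here $L^\eps$ is the piecewise affine interpolation of $t_n\mapsto\sum_{k<n}(C\eps^2U_k+\Delta^*_k)$. Its martingale part is tight by Lemma~\ref{lem:mart}. Its other part is tight because its derivative is bounded in $L^2(\Omega\times(0,T+1))$.

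Iterating \eqref{recur} gives \eqref{almostmono} at the times $t_n$. It extends to all times by \eqref{short}, since $L^\eps$ varies by at most $C\,\UU^\eps$ on a block. To get \eqref{Kbound}, multiply \eqref{recur} by $\exp(-L^\eps_{t_{n+1}})$ and sum over $n$. Finally, if $Y_0$ is bounded then so are the $U_n$, and the tail bound is the maximal Azuma--Hoeffding inequality.
\end{proof}

By \eqref{Usmall}, $\KK^\eps$ is bounded in probability as $\eps\to0$. Together with \eqref{EK}, this proves Theorem~\ref{th:main}(i) for small $\eps$. For $\eps$ bounded away from $0$, (i) follows from \eqref{crude}.

\subsection{Space regularity}

Let $\widehat\rho(k)$ be the coefficients of $\rho$ in the orthonormal Fourier basis, and let $\Pi_N$ be the projection on the frequencies $|k|\le N$. Set
\[
|\rho|_\eps^2=\sum_{k\in\mathbb Z^d}\min(|k|^2,\eps^{-2})|\widehat\rho(k)|^2,\qquad\text{so that}\quad\|\rho-\Pi_N\rho\|^2\le(N^{-2}+\eps^2)|\rho|^2_\eps .
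\]
The next estimate is pathwise, and holds for discrete velocities too. The idea is that the density is almost constant along each characteristic over one relaxation time.

\begin{proposition}\label{prop:space}
Let $\delta>0$. At every time $t$ such that $\ell^\eps_t\ge\delta$,
\begin{equation}\label{space}
|\rho_t|^2_\eps\le C_\delta\Big(\|\rho_t\|^2+\frac1{\eps^2}\|\bar g_t\|^2+\frac1{\eps^2}\int_0^1\|\bar g_{t+\eps^2s}\|^2ds\Big).
\end{equation}
\end{proposition}

\begin{proof}
Consider the characteristic $s\mapsto(t+\eps^2s,x+\eps sv,v)$, $0\le s\le1$. Denote by $f(s)$, $\rho(s)$, $\bar g(s)$, $\bar\MM_s$ and $\MM^\sharp_s$ the values of $f$, $\rho$, $\bar g$, $\MM[\wb^\eps]$ and $\MM[\mb^\eps]$ along it. Let $z=\rho(0)=\rho_t(x)$ and $u(s)=f(s)-\bar\MM_s(z)$. Then $u(0)=\bar g(0)$ and
\[
u'(s)=-u(s)+\MM^\sharp_s(\rho(s))-\MM^\sharp_s(z)-\eps A(z)\nabla_x^2\wb^\eps:v\otimes v .
\]
Hence $|u(s)|\le|\bar g(0)|+C\eps|z|+C\int_0^s|\rho(s')-z|ds'$. On the other hand, by \eqref{ell},
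\[
e^{-1}\delta\,|\rho(s)-z|\le|\bar\MM_s(\rho(s))-\bar\MM_s(z)|=|u(s)-\bar g(s)| .
\]
Gr\"onwall's lemma gives
\[
\int_0^1|\rho(s)-z|^2ds\le C_\delta\Big(\eps^2z^2+|\bar g(0)|^2+\int_0^1|\bar g(s)|^2ds\Big).
\]
We integrate over $(x,v)$ and translate in $x$. This shows that $\int_0^1\int_V\|\rho_{t+\eps^2s}-\rho_t(\cdot-\eps sv)\|^2d\nu\,ds$ is at most $\eps^2$ times the right-hand side of \eqref{space}. By the triangle inequality, the same is true, up to a factor $4$, of
\begin{multline*}
\int_0^1\iint_{V^2}\|\rho_t(\cdot-\eps sv)-\rho_t(\cdot-\eps sv')\|^2d\nu\,d\nu'\,ds\\
=\sum_k|\widehat\rho_t(k)|^2\iint_{V^2}\int_0^1|e^{is\eps k\cdot(v-v')}-1|^2ds\,d\nu\,d\nu' .
\end{multline*}
For real $a$, $\int_0^1|e^{isa}-1|^2ds=2(1-a^{-1}\sin a)\ge C^{-1}\min(1,a^2)$. For $k\ne0$, since $|v-v'|\le2$,
\[
\min\big(1,|\eps k\cdot(v-v')|^2\big)\ge\frac14\min(1,\eps^2|k|^2)\,\frac{|k\cdot(v-v')|^2}{|k|^2}.
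\]
The last fraction has integral $2K(1)k\cdot k/|k|^2\ge C^{-1}$. The sum is therefore at least $C^{-1}\eps^2|\rho_t|^2_\eps$.
\end{proof}

By \eqref{EK}, we deduce
\begin{equation}\label{spaceint}
\int_0^T\mathbf 1_{\ell^\eps_t\ge\delta}\,|\rho_t|_\eps^2\,dt\le C_\delta\KK^\eps .
\end{equation}

\subsection{Time regularity}

Fix $\sigma>0$ and $p\ge4$, and let $\YY=C([0,T];H^{-\sigma})\cap L^p(0,T;L^2)$. From now on, $\eps$ runs through a sequence tending to $0$.

\begin{proposition}
The sequence $(\rho^\eps)$ is tight in $\YY$.
\end{proposition}

\begin{proof}
Use Proposition~\ref{prop:ptf} with $\psi(s)=s$. The integrand is bounded in $L^2(\Omega\times(0,T))$. The sum is within $C\,\UU^\eps$ of a tight process, by Lemma~\ref{lem:mart}. The error tends to $0$ in probability. Hence $\dual{\rho^\eps}\xi$ is tight in $C([0,T])$, and $\Pi_N\rho^\eps$ is tight in $\YY$ for each $N$.

For the high frequencies, we have $\sup_t\|\rho_t-\Pi_N\rho_t\|^2_{H^{-\sigma}}\le N^{-2\sigma}\KK^\eps$. By \eqref{spaceint},
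\[
\int_0^T\|\rho_t-\Pi_N\rho_t\|^pdt\le(\KK^\eps)^{p/2}\Big[C_\delta(N^{-2}+\eps^2)+\int_0^T\mathbf 1_{\ell^\eps_t<\delta}\,dt\Big].
\]
The last integral has expectation $T\,\PP(\ell_0<\delta)$, which tends to $0$ with $\delta$ by \eqref{ell}. Therefore $\lim_{N}\limsup_{\eps}\PP(\|\rho^\eps-\Pi_N\rho^\eps\|_\YY>a)=0$ for every $a>0$. Tightness follows.
\end{proof}

\subsection{Convergence to the solution of a martingale problem}

Let $\rho^0$ be the limit in law on $\YY$ of a subsequence. It satisfies $\rho^0(0)=\rho_\ini$ and $\sup_t\|\rho^0_t\|_{L^1}\le C$.

\begin{proposition}\label{prop:mp}
Almost surely $\rho^0\in L^2(0,T;H^1)$. For every $\varphi$ as in Proposition~\ref{prop:ptf}, the process
\[
\mathcal N^\varphi_t(\rho^0):=\varphi(\rho^0_t)-\varphi(\rho^0_0)-\int_0^t\LL\varphi(\rho^0_s)\,ds
\]
is a martingale in the filtration of $\rho^0$.
\end{proposition}

\begin{proof}
Fix $\delta$ with $\PP(\ell_0\ge\delta)>0$. By Lemma~\ref{lem:erg},
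\[
\int_0^T\mathbf 1_{\ell^\eps_t\ge\delta}\|\nabla_x\Pi_N\rho^\eps_t\|^2dt\to\PP(\ell_0\ge\delta)\int_0^T\|\nabla_x\Pi_N\rho^0_t\|^2dt\quad\text{in law.}
\]
For $\eps\le1/N$ the left-hand side is at most $C_\delta\KK^\eps$, by \eqref{spaceint}. The limits are thus bounded in probability uniformly in $N$, which gives the first assertion.

The quantity $\GG_\tau\varphi(\rho)$ is a finite sum of scalar products $(\Theta(\rho),\Xi_\tau)_E$, with $E=L^2(\T^d)$ or $L^2(\T^{2d})$. Each $\Xi$ is stationary, ergodic and square integrable. Each $\Theta$ is continuous from $\YY$ to $L^2(0,T;E)$, because $p\ge4$ and $A$, $\Gamma$, $AA'$ are continuous with linear growth. By Lemma~\ref{lem:erg} and Proposition~\ref{prop:ptf},
\[
\mathcal N^\varphi_t(\rho^\eps)-\sum_{t_{n+1}\le t}\Delta^\eps_n\to0\quad\text{in probability, for each }t .
\]
The first term is bounded by a constant, by \eqref{L1}, and the second is bounded in $L^2(\Omega)$. The convergence therefore holds in $L^1(\Omega)$.

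Let $s_1,\dots,s_j\le s<t$, and let $\Upsilon$ be bounded and continuous on $(H^{-\sigma})^j$. The variable $\Upsilon(\rho^\eps_{s_1},\dots,\rho^\eps_{s_j})$ is orthogonal to every $\Delta^\eps_n$ with $t_n\ge s$. The one block that may straddle $s$ contributes $O(\eps)$ in expectation. Thus
\[
\E\big[(\mathcal N^\varphi_t-\mathcal N^\varphi_s)(\rho^\eps)\,\Upsilon(\rho^\eps_{s_1},\dots,\rho^\eps_{s_j})\big]\to0 .
\]
Since $\mathcal N^\varphi_t$ is continuous on $\YY$, we can pass to the limit.
\end{proof}

Take $\psi(s)=s$ and $\psi(s)=s^2$, and use \eqref{gen}. We find that
\[
\rho^0_t-\rho_\ini-\int_0^t\divv\big(K^*(x,\rho^0_s)\nabla_x\rho^0_s+(AA')(\rho^0_s)\Psi\big)ds
\]
is a continuous square integrable martingale in $H^{-j}$, for $j$ large. When tested against $\xi$, it has quadratic variation $\int_0^t\sum_k\dual{\divv(A(\rho^0_s)\sigma_k)}\xi^2ds$. The representation theorem \cite[Theorem~8.2]{DPZ} states that a continuous square integrable Hilbert-valued martingale with quadratic variation $\int\Sigma\Sigma^*ds$ can be written $\int\Sigma\,dW$ on an extension of the probability space. So $\rho^0$ satisfies \eqref{eq:lim}.

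\section{The limit equation}\label{sec:lim}

\subsection{Resolution of the limit equation}

We use the following known result. Let $u\in L^2(\Omega\times(0,T);H^1)$ satisfy $du=\divv P\,dt+\sum_kQ_kdW_k$ with $u(0)\in L^2$, where $P$ and $(\sum_kQ_k^2)^{1/2}$ belong to $L^2(\Omega\times(0,T)\times\T^d)$. Then $u\in L^2(\Omega;C([0,T];L^2))$ by \cite[Theorem~4.2.5]{PR}. By \cite[Proposition~A.1]{DHV}, for $j\in C^2(\R)$ with $j''$ bounded,
\begin{equation}\label{ito}
d\int_{\T^d}j(u)\,dx=\int_{\T^d}j''(u)\Big(-P\cdot\nabla_xu+\frac12\sum_kQ_k^2\Big)dx\,dt+\sum_k\dual{j'(u)}{Q_k}dW_k .
\end{equation}
If the integrability holds only pathwise, one applies this up to a localizing stopping time, continuing $u$ afterwards by the heat flow. In view of \eqref{mercer} and Proposition~\ref{prop:mp}, $\rho^0$ has paths in $C([0,T];L^2)$. It is therefore a solution of \eqref{eq:lim}.

\begin{proposition}
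Pathwise uniqueness holds for \eqref{eq:lim}.
\end{proposition}

\begin{proof}
Let $\rho^1$, $\rho^2$ be two solutions with the same noise and datum, and let $u=\rho^1-\rho^2$. Then $u$ satisfies an equation of the above form, with
\[
P=K^*(x,\rho^1)\nabla_xu+P',\qquad Q_k=A'(\rho^1)\sigma_k\cdot\nabla_xu+Q_k' .
\]
By \eqref{hypA} and \eqref{mercer},
\[
|P'|^2+\sum_k|Q'_k|^2\le Cu^2\Lambda,\qquad\Lambda:=1+|\rho^2|^2+|\nabla_x\rho^2|^2 .
\]
By \eqref{parab} and Young's inequality, $-P\cdot\nabla_xu+\frac12\sum_kQ_k^2\le Cu^2\Lambda$. Take $j(u)=(\delta^2+u^2)^{1/2}$ in \eqref{ito}, and note that $0\le u^2j''(u)\le\delta$. Let $\tau_N$ be the first time at which $\int_0^t(\|\rho^1\|_{H^1}^2+\|\rho^2\|_{H^1}^2)$ reaches $N$. We obtain $\E\|u_{t\wedge\tau_N}\|_{L^1}\le C(1+N)\delta$. Let $\delta\to0$, and then $N\to\infty$.
\end{proof}

By the Yamada--Watanabe theorem \cite{Kurtz}, pathwise uniqueness implies uniqueness in law. The whole family $(\rho^\eps)$ therefore converges in law to $\rho^0$ on $\YY$.

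\subsection{Conclusion}

It remains to make the $L^2$ convergence uniform in time. By \eqref{eta} and \eqref{Dcomp},
\[
\|\rho^\eps_t\|^2\le\HH^\eps_t,\qquad\int_0^T\big(\HH^\eps_t-\|\rho^\eps_t\|^2\big)dt\le\eps^2\KK^\eps .
\]
By Skorokhod's theorem we may assume, along a subsequence, that almost surely
\[
(\rho^\eps,\HH^\eps,L^\eps,\UU^\eps)\to(\rho^0,\|\rho^0\|^2,L,0)\quad\text{in }\YY\times L^1(0,T)\times C([0,T])\times\R .
\]
The spaces $C([0,T];L^2)$ and $C([0,T])$ embed as Borel subsets of $\YY$ and $L^1(0,T)$. Hence the continuity of the paths and \eqref{almostmono} hold for the new variables too. We fix a sample and argue along further subsequences.

Let $s_\eps\to t>0$. We may assume that $\HH^\eps_s\to\|\rho^0_s\|^2$ for a.e.\ $s$. For such an $s<t$, \eqref{almostmono} gives
\[
\limsup\HH^\eps_{s_\eps}\le\|\rho^0_s\|^2e^{L_t-L_s}.
\]
Letting $s\uparrow t$, we find $\limsup\|\rho^\eps_{s_\eps}\|^2\le\limsup\HH^\eps_{s_\eps}\le\|\rho^0_t\|^2$. We also have $\rho^\eps_{s_\eps}\to\rho^0_t$ in $H^{-\sigma}$, hence weakly in $L^2$. It follows that $\rho^\eps_{s_\eps}\to\rho^0_t$ strongly in $L^2$, and that $\HH^\eps_{s_\eps}-\|\rho^\eps_{s_\eps}\|^2\to0$. Since $(s_\eps)$ is arbitrary, both convergences are uniform on $[T_0,T]$. With \eqref{etatilde} and \eqref{ggbar}, this completes the proof of Theorem~\ref{th:main}(ii).

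For (iii) we must also treat $s_\eps\to0$. If $s_\eps/\eps^2$ is bounded, then $\rho^\eps_{s_\eps}\to\rho_\ini$ in $L^2$ by Lemma~\ref{lem:layer}. Suppose that $s_\eps/\eps^2\to\infty$, and fix $\tau>0$. By \eqref{mulow}, \eqref{etatilde} and Lemma~\ref{lem:layer}, we have the deterministic bound
\[
\HH^\eps_{\eps^2\tau}\le\|\rho^\eps_{\eps^2\tau}\|^2+\alpha^{-1}e^\tau\|g_{\eps^2\tau}\|^2\le\|\rho_\ini\|^2+\alpha^{-1}e^{-\tau}\|f_\ini-M\rho_\ini\|^2+o(1).
\]
Apply \eqref{almostmono} between $\eps^2\tau$ and $s_\eps$, and then let $\tau\to\infty$. This gives $\limsup\HH^\eps_{s_\eps}\le\|\rho_\ini\|^2$, and we conclude as before. Theorem~\ref{th:main} is proved.\qed

\section{Rate of convergence}\label{sec:rate}

We prove Theorem~\ref{th:rate}. By \eqref{mix2}, $Y$ is bounded in every $C^r$. Theorem~\ref{th:main}(i) then gives
\begin{equation}\label{gL1}
\E\int_0^T\|\bar g_s\|\,ds\le C\eps .
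\end{equation}

\paragraph{Second corrector.} Consider the centred stationary process
\[
a_\tau=\big(\wb_\tau,\ \mb_\tau\otimes\wb_\tau-\E[\mb_0\otimes\wb_0],\ Y_\tau\otimes\mb_\tau-\E[Y_0\otimes\mb_0]\big).
\]
We claim that $\|\E[a_s|\F_0]\|_{C^r}$ is bounded by a deterministic integrable function of $s$. For the first two components, \eqref{mix2} gives the bound $\int_0^se^{-q}\gamma_r(s-q)dq+Ce^{-s}$. The conditional expectation of the third component is
\[
\int_0^\infty\big(\E[\mb_{s+q}\otimes\mb_s|\F_0]-\E[\mb_{s+q}\otimes\mb_s]\big)dq .
\]
The integrand is bounded by $\gamma_r(s)$. Conditioning first on $\F_s$, we see that it is also bounded by $C\gamma_r(q)$. Since $\iint\min(\gamma_r(s),\gamma_r(q))\,ds\,dq=2\int s\gamma_r(s)ds$, the claim follows. As in \eqref{Ymart}, we obtain a process $y$, bounded in $C^r$, such that $y_\tau+\int_0^\tau a$ is a martingale.

\paragraph{Equation for the tensor powers.} Let $\zeta=\rho-\eps\divv J(f)$ and $\BB(m)\zeta=-\divv(\chi(m)\zeta)$. Fix $j>3+d/2$. By \eqref{L1}, $\zeta$ is bounded in $H^{-j}$ by a constant. Equation \eqref{Xdot} reads $\partial_t\zeta=\nabla_x^2:K(f)+\eps^{-1}\BB(\mb^\eps)\rho$. We substitute $\rho=\zeta+\eps\divv J(f)$ and $f=\MM[\wb^\eps](\rho)+\bar g$, and find
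\[
\partial_t\zeta=\eps^{-1}\BB(\mb^\eps_t)\zeta+\mathcal C^\eps_t\zeta+\mathsf r_t,\qquad\mathcal C_\tau\zeta:=\nabla_x^2:\big(K(M+v\cdot\nabla_x\wb_\tau)\zeta\big)-\BB(\mb_\tau)\BB(\wb_\tau)\zeta,
\]
with $\|\mathsf r_t\|_{H^{-j}}\le C(\eps+\|\bar g_t\|)$. Let $\mathbf B$ and $\mathbf C$ be the sums of the operators $\BB$ and $\mathcal C$ acting on each of the variables $x_1,\dots,x_n\in\T^d$. Then $\mathbf Z=\zeta^{\otimes n}$ satisfies
\begin{equation}\label{Zeq}
\partial_t\mathbf Z=\eps^{-1}\mathbf B(\mb^\eps_t)\mathbf Z+\mathbf C^\eps_t\mathbf Z+\mathbf r_t,\qquad\|\mathbf Z_t\|_{H^{-nj}}\le C,\quad\|\mathbf r_t\|_{H^{-nj}}\le C(\eps+\|\bar g_t\|).
\end{equation}

Let $\mathbf L=\E[\mathbf B(Y_0)\mathbf B(\mb_0)+\mathbf C_0]$. By \eqref{idY} and \eqref{mercer},
\[
\mathbf L=\sum_i\divv_{x_i}\big(K^*(x_i)\nabla_{x_i}\cdot+\Psi(x_i)\,\cdot\big)+\sum_{i<i'}\sum_k\divv_{x_i}\divv_{x_{i'}}\big(\sigma_k(x_i)\otimes\sigma_k(x_{i'})\,\cdot\big).
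\]
This operator has smooth coefficients. It is uniformly elliptic: by \eqref{parab}, its principal symbol at $(p_1,\dots,p_n)$ is at least $\lambda_0\sum_i|p_i|^2+\frac12\sum_k(\sum_i\sigma_k(x_i)\cdot p_i)^2$. For $t\le T$, let $(\mathbf u_s)_{s\le t}$ solve $\partial_s\mathbf u_s+\mathbf L^*\mathbf u_s=0$ with $\mathbf u_t=\mathbf u$. All its derivatives are bounded, uniformly in $s\le t\le T$. It\^o's formula for \eqref{eq:lim}, with the $L^1$ bound on $\rho^0$, gives
\begin{equation}\label{dual0}
\E\dual{(\rho^0_t)^{\otimes n}}{\mathbf u}=\dual{\rho_\ini^{\otimes n}}{\mathbf u_0}.
\end{equation}

\paragraph{Error estimate.} We differentiate $\dual{\mathbf Z_s}{\mathbf u_s}$. To the singular term we apply Lemma~\ref{lem:ibp} in $C^r$, for $r$ large, with the pair $(\mb,Y)$ and $\phi_s(m)=\dual{\mathbf B(m)\mathbf Z_s}{\mathbf u_s}$. By \eqref{Zeq} and \eqref{gL1},
\[
\E\dual{\mathbf Z_t}{\mathbf u}-\dual{\mathbf Z_0}{\mathbf u_0}=\E\int_0^t\big\langle\big(\mathbf B(Y^\eps_s)\mathbf B(\mb^\eps_s)+\mathbf C^\eps_s-\mathbf L\big)\mathbf Z_s,\mathbf u_s\big\rangle ds+O(\eps).
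\]
The operator in parentheses is $\mathbf P(a^\eps_s)$, where $\mathbf P(a)$ is a second order differential operator whose coefficients are linear in $a$ and its derivatives. We apply Lemma~\ref{lem:ibp} again, with the pair $(a,y)$ and $\phi_s(a)=\eps\dual{\mathbf P(a)\mathbf Z_s}{\mathbf u_s}$. By \eqref{Zeq}, $\|\phi_s\|\le C\eps$ and $\|\dot\phi_s\|\le C(1+\|\bar g_s\|)$. The expectation of the integral is therefore $O(\eps)$. Since $\mathbf Z-\rho^{\otimes n}=O(\eps)$ in $H^{-nj}$, comparison with \eqref{dual0} gives the estimate.

\paragraph{Optimality.} Let $\xi$ be smooth and non-constant, and take $f_\ini=v\cdot\nabla_x\xi$. Then $\rho_\ini=0$ and $\rho^0=0$. By Lemma~\ref{lem:layer}, uniformly in $\omega$,
\[
\dual{\rho^\eps_{\eps^2}}\xi=\eps\int_0^1\dual{J(f^\eps_{\eps^2\tau})}{\nabla_x\xi}d\tau=\eps(1-e^{-1})\dual{K(1)\nabla_x\xi}{\nabla_x\xi}+o(\eps).
\]
This completes the proof of Theorem~\ref{th:rate}.\qed

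\section{Counter-examples}\label{sec:sharp}

\subsection{No almost sure bound}

We prove Theorem~\ref{th:sharp}(a). The pilot process is a jump process on the segment $\{s\beta\sin x_1;|s|\le1\}$. Its generator is bounded, and two copies can be made equal from the first resampling time on. It is thus admissible both in our sense and in the sense of \cite{CV}.

We work on the event $\{\mathtt s_\tau=1\text{ for }0\le\tau\le T/\eps^2\}$, which has positive probability. The density is non-negative and has mass $(2\pi)^d$. Integrating \eqref{Xdot} with $\xi=\sin x_1$ and using \eqref{L1}, we get
\[
\int_0^{T/2}\int_{\T^d}\rho^\eps_t\cos^2x_1\,dx\,dt\le C\eps .
\]
For $\delta>0$, all but $O(\eps/\delta^2)$ of the mass of $\rho^\eps$ on $(0,T/2)\times\T^d$ therefore lies in $\{|\cos x_1|\le\delta\}$, a set of measure $O(\delta)$. By the Cauchy--Schwarz inequality, $I^\eps:=\int_0^{T/2}\|\rho^\eps_t\|^2dt\to\infty$, uniformly on the event.

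Here $\ell_\tau\ge3\alpha/4$ for all $\tau$, and $\|\Pi_N\rho^\eps_t\|^2\le C_N$ by \eqref{L1}. For small $\eps$, Proposition~\ref{prop:space} gives
\[
I^\eps\le C_N+C(N^{-2}+\eps^2)\Big(I^\eps+\frac1{\eps^2}\int_0^T\|\bar g_t\|^2dt\Big).
\]
Fix $N$ large, so that the term $I^\eps$ on the right is absorbed. Then $\eps^{-2}\int_0^T\|\bar g_t\|^2dt\to\infty$ as well.\qed

\subsection{Instability beyond the threshold}

We prove Theorem~\ref{th:sharp}(b). The equation is linear, and \eqref{crude} still holds. We may assume $\beta>0$ and allow complex data. Let $q_\tau(x)=\beta\,\mathtt s_\tau\cos x$. For a small $\delta>0$, let $P_\tau(x,v)$ solve the ordinary differential equation
\[
\partial_\tau P+i\delta vP=(1+vq_\tau)R(P)-P,\qquad P_0=1 .
\]
Its moments satisfy $R'=-i\delta J$ and $J'=(q-i\delta)R-J$. The ratio $z=J/R$ therefore solves
\begin{equation}\label{riccati}
z'=q-z-i\delta(1-z^2),\qquad z_0=0 .
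\end{equation}
For small $\delta$ the disc $|z|\le\beta+1$ is invariant, so $R=\exp(-i\delta\int_0^\tau z)$ never vanishes. Moreover $z=u+O(\delta)$ uniformly, where $u_\tau=\int_0^\tau e^{-(\tau-s)}q_s\,ds$ is real. Integrating the imaginary part of \eqref{riccati}, we get
\[
\log|R(P_\tau)|=\delta\int_0^\tau\operatorname{Im}z_s\,ds=\delta^2\int_0^\tau\big(u_s^2-1+O(\delta)\big)ds+O(1).
\]
Since $\E[\mathtt s_\tau\mathtt s_0]=e^{-\lambda|\tau|}$, the ergodic theorem gives $\tau^{-1}\int_0^\tau u_s^2ds\to\beta^2\cos^2x/(1+\lambda)$ almost surely, uniformly in $x$. This limit exceeds $1$ near $x=0$. We can thus fix $\delta$ so that $\|R(P_\tau)\|\to\infty$ almost surely as $\tau\to\infty$.

Now take $\eps=\eps_k=\delta/k$ and $f_\ini=e^{ikx}$. The function $e^{ikx}P_{t/\eps^2}$ solves \eqref{eq:kin} up to the source term $\eps^{-1}e^{ikx}v\,\partial_xP_{t/\eps^2}$. For fixed $\tau$, Duhamel's formula and \eqref{crude} give
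\[
\|f^\eps_{\eps^2\tau}-e^{ikx}P_\tau\|\le C_\tau\eps .
\]
Letting $k\to\infty$ and then $\tau\to\infty$, we find that $\sup_{t\le T}\|\rho^{\eps_k}_t\|\to\infty$ almost surely, although the data are bounded in $L^2$.

The maps $f_\ini\mapsto\rho^{\eps_k}$ are linear and continuous from $L^2$ to the space of $C([0,T];L^2)$-valued random variables, equipped with convergence in probability. We have just shown that they are not equicontinuous. By the Banach--Steinhaus theorem \cite[Theorem~2.6]{Rudin}, some $f_\ini\in L^2$ has an orbit that is not bounded in probability. The same is then true of its real part or of its imaginary part.\qed

\begin{thebibliography}{99}

\bibitem{Bouchut} F.~Bouchut. Construction of BGK models with a family of kinetic entropies for a given system of conservation laws. \emph{J. Stat. Phys.}, 95:113--170, 1999.

\bibitem{CV} N.~Caillerie and J.~Vovelle. Diffusion-approximation for a kinetic equation with perturbed velocity redistribution process. \emph{Ann. Appl. Probab.}, 31(3):1299--1335, 2021. Statements and numbering are quoted from arXiv:1712.10173.

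\bibitem{DPZ} G.~Da~Prato and J.~Zabczyk. \emph{Stochastic equations in infinite dimensions}. Cambridge University Press, second edition, 2014.

\bibitem{DDV} A.~Debussche, S.~De~Moor, and J.~Vovelle. Diffusion limit for the radiative transfer equation perturbed by a Markovian process. \emph{Asymptot. Anal.}, 98:31--58, 2016.

\bibitem{DHV} A.~Debussche, M.~Hofmanov\'a, and J.~Vovelle. Degenerate parabolic stochastic partial differential equations: quasilinear case. \emph{Ann. Probab.}, 44(3):1916--1955, 2016.

\bibitem{DRV} A.~Debussche, A.~Rosello, and J.~Vovelle. Diffusion-approximation for a kinetic spray-like system with random forcing. arXiv:2005.09374.

\bibitem{DV12} A.~Debussche and J.~Vovelle. Diffusion limit for a stochastic kinetic problem. \emph{Commun. Pure Appl. Anal.}, 11(6):2305--2326, 2012.

\bibitem{DV21} A.~Debussche and J.~Vovelle. Diffusion-approximation in stochastically forced kinetic equations. \emph{Tunis. J. Math.}, 3(1):1--53, 2021.

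\bibitem{FG} B.~Fehrman and B.~Gess. Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise. \emph{Arch. Ration. Mech. Anal.}, 248, 2024.

\bibitem{Gordin} M.~I. Gordin. The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.}, 10:1174--1176, 1969.

\bibitem{HZ} M.~Hofmanov\'a and T.~Zhang. Quasilinear parabolic stochastic partial differential equations: existence, uniqueness. arXiv:1501.00548.

\bibitem{Kurtz} T.~G. Kurtz. Weak and strong solutions of general stochastic models. \emph{Electron. Commun. Probab.}, 19, 2014.

\bibitem{Kushner} H.~J. Kushner. \emph{Approximation and weak convergence methods for random processes, with applications to stochastic systems theory}. MIT Press, 1984.

\bibitem{Natalini} R.~Natalini. A discrete kinetic approximation of entropy solutions to multidimensional scalar conservation laws. \emph{J. Differential Equations}, 148:292--317, 1998.

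\bibitem{PSV} G.~C. Papanicolaou, D.~Stroock, and S.~R.~S. Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}. Duke Univ., 1977.

\bibitem{PR} C.~Pr\'ev\^ot and M.~R\"ockner. \emph{A concise course on stochastic partial differential equations}. Lecture Notes in Mathematics 1905. Springer, 2007.

\bibitem{RR} S.~Rakotonirina-Ricquebourg. Diffusion limit for a stochastic kinetic problem with unbounded driving process. arXiv:2009.10406.

\bibitem{Rudin} W.~Rudin. \emph{Functional analysis}. McGraw-Hill, second edition, 1991.

\end{thebibliography}

\end{document}
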